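# Shortest Paths in Dense Distance Graphs in Logarithmic Time per Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute single-source shortest paths in the dense distance graph of an $r$-division of an $n$-vertex planar digraph in $O((n/\sqrt r)\log r)$ time, with no preprocessing beyond the dense distance graph itself. This improves the $O((n/\sqrt r)\log^2 r)$ bound of Mozes, Nussbaum and Weimann, and also the later bound of Gawrychowski and Karczmarz. For an arbitrary union of distance cliques with $N$ vertices in total, we implement Dijkstra's algorithm in $O(N\log N)$ time. The previous bound was $O(N\log^2N/(\log\log N)^2)$, and the new one is optimal for algorithms that list the vertices in order of distance. Both algorithms are deterministic and allow real lengths and price functions.

## 1. Introduction

Let $Q$ be a connected plane digraph with a set of *boundary vertices* lying on $O(1)$ faces. Its *distance clique* is the complete digraph on the boundary vertices in which the length of $uv$ is the distance from $u$ to $v$ in $Q$.

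An *$r$-division* of an $n$-vertex plane digraph partitions its edges into $O(n/r)$ regions. Each region has $O(r)$ vertices, of which $O(\sqrt r)$ are boundary vertices, meaning that they are shared with other regions. In each connected component of a region, the boundary vertices lie on $O(1)$ faces. The *dense distance graph* (DDG) is the union of the distance cliques of these components.

Computing shortest paths in a DDG, in time nearly linear in its number of vertices, is a basic subroutine in planar algorithms for flows, cuts and distance oracles.

### Previous bounds

In the table, $N=n/\sqrt r$.

| Source | Time for one shortest-path computation |
|---|---|
| Fakcharoenphol and Rao [FR] | $O(N\log n\log r)$ |
| Mozes, Nussbaum and Weimann [MNW] | $O(N\log^2 r)$ after $O(n\log r)$ preprocessing, or $O(N\log^4 r)$ after $O(N\log^2r)$ preprocessing |
| Gawrychowski and Karczmarz [GK] | $O\big(N\big(\frac{\log^2 r}{(\log\log r)^2}+\log n\log^{\varepsilon}r\big)\big)$ for fixed $\varepsilon>0$ |
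| **This paper** | $O(N\log r)$, with no preprocessing of the DDG |

For arbitrary unions of distance cliques of total size $N$, the bound of [FR] is $O(N\log^2N)$ and that of [GK] is $O(N\log^2N/(\log\log N)^2)$. We know of no better bounds for either problem.

A recent preprint [NZ] gives an $O(n\log n)$ algorithm for planar shortest paths with negative lengths. It merges entire boundary distance tables, in time linear in the size of the underlying graph plus quadratic in the size of the boundary. That is a different task from ours.

### Results

We use a word RAM on which real lengths can be added, subtracted and compared in constant time. As in earlier work, a distance clique is given as $O(1)$ staircase Monge matrices with constant-time access to entries (Fact 3). All our bounds are deterministic and worst-case, and include building every data structure used.

**Theorem 1.** Let $G$ be an $n$-vertex plane digraph with nonnegative lengths and, as in [MNW], maximum degree three. Given the DDG of any $r$-division of $G$, with $r\ge2$, the distances from a source to all vertices of the DDG can be computed in $O((n/\sqrt r)\log r)$ time.

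**Theorem 2.** Let $K$ be an arbitrary union of distance cliques with $N$ vertices in total, counted with multiplicity, together with $m$ further arcs between these vertices. If all lengths are nonnegative, the distances from a source can be computed, in sorted order, in $O(m+N\log N)$ time.

Both theorems also hold for reduced lengths with respect to any feasible price function supplied with the query. Thus Theorem 1 improves both bounds of [MNW], by factors of $\log r$ and $\log^3r$ respectively. The degree assumption is used only to show that the cliques are glued together in a planar way. Theorem 7 gives the general statement.

Theorem 2 is optimal in this model for sorted output, since ordering the leaves of a star by distance requires $\Omega(N\log N)$ comparisons. We claim no such lower bound for computing the distances alone.

### Ideas and credit

Fakcharoenphol and Rao split a staircase matrix of size $b$ into rectangles and maintain a lower envelope in each. Every row and every column lies in $O(\log b)$ rectangles and costs $O(\log b)$ time in each. Gawrychowski and Karczmarz make columns cheaper by grouping them into short blocks and using the minimum of a block as a pivot. The second layer of our structure is a variant of this idea.

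Our main new step is to insert a row into only $O(1)$ rectangles on average. We group the rows into blocks of about $\log b$. A block sends nothing to a rectangle until Dijkstra's algorithm reaches the smallest value that the block offers there. Rows activated later cannot improve that value. By the Monge property, each later row of the block then matters in at most two of the rectangles already reached.

To replace $\log N$ by $\log r$, we follow [MNW] in using the hierarchical scheduling of Henzinger, Klein, Rao and Subramanian [HKRS]. Our structure needs its operations in order of distance, which that schedule does not provide. We therefore run it speculatively and roll it back when needed, as in Jefferson's Time Warp [J]. We prove that this costs only a constant factor.

## 2. Staircases

A *staircase* of size $b\ge2$ consists of positions $1,\dots,b$. Each position is either a *row* or a *column*, and is attached to a vertex. For every row $u$ and column $x$ with $u<x$, there is an arc of finite length $M(u,x)\ge0$ from the vertex of $u$ to the vertex of $x$. We require

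$$M(u,x)+M(u',x')\ \ge\ M(u,x')+M(u',x)\tag{1}$$

for all rows $u,u'$ and columns $x,x'$ with $u<u'<x<x'$. Equivalently, for $u<u'$ the difference $M(u,x)-M(u',x)$ is nonincreasing over the columns $x>u'$.

As usual, we make the distances inside a connected plane digraph finite by adding reverse arcs of prohibitively large length. We use the following standard representation.

**Fact 3** ([FR; MW, Section 4.4]; see also [KMNS; GK]). A distance clique on $k$ vertices can be represented by $O(1)$ staircases of size $O(k)$, such that for distinct $u,v$ the shortest staircase arc from $u$ to $v$ has the length of the clique arc $uv$. For an $r$-division, this representation is computed together with the DDG in $O(n\log r)$ time.

For a single face, the representation is read directly from the distance table. List the boundary vertices in cyclic order, each as a column followed by a row. Inequality (1) holds because the two paths on its left side must meet. The reverse order gives a second staircase containing the remaining arcs.

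Replacing each length $\ell(uv)$ by $\ell(uv)+\phi(u)-\phi(v)$ preserves (1) and constant-time access. This proves the assertion above about feasible price functions.

We need range-minimum queries within a row. The following construction is essentially that of [KMNS] and uses fractional cascading [CG]. We include it for completeness.

**Lemma 4.** A staircase of size $b$ can be preprocessed in $O(b\log b)$ time so that, given a row $u$ and an interval of columns after $u$, a minimizer of $M(u,\cdot)$ on that interval is found in $O(\log b)$ time.

*Proof.* Build a balanced binary tree on the columns, and let $Y_\nu$ be the set of columns below node $\nu$. Consider the rows preceding $Y_\nu$. By (1), the leftmost minimizer of $M(u,\cdot)$ in $Y_\nu$ is nonincreasing in $u$. Hence each internal node has a threshold $\theta_\nu$ such that this minimizer lies in the right child exactly when $u\le\theta_\nu$. The minimizer can be found by descending according to the thresholds.

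Compute the thresholds bottom-up. For each node use binary search over the rows, with one descent in each child per comparison. The total time is
$$O\Big(\sum_\nu\log b\cdot\log|Y_\nu|\Big)=O(b\log b).$$

The thresholds in the subtree of $\nu$ cut the integers into at most $|Y_\nu|$ ranges. On each range, the descent from $\nu$ ends at the same leaf. Store that leaf with the range, together with pointers to the ranges of the two children that contain it. Merging sorted lists builds all of this in $O(b\log b)$ time.

A query locates $u$ among the ranges of the root by binary search. It then follows pointers to the $O(\log b)$ nodes that partition the query interval, and compares their stored minimizers. ∎

## 3. Routers

Fix a staircase of size $b$, preprocessed by Lemma 4. Let $X$ be an interval of its columns, partitioned into $c\ge1$ nonempty intervals called *cells*.

A *router* on $X$ maintains an initially empty set $U$ of rows, all preceding $X$. Each row $u$ arrives with a real offset $a(u)$. Write
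$$f_u(x)=a(u)+M(u,x),\qquad F(x)=\min_{u\in U}f_u(x),$$
where $\min\emptyset=\infty$. Every cell is initially *closed* and may later become permanently *open*. The router exposes its *alarm*
$$\sigma=\min\{F(x):x\text{ lies in a closed cell}\}.$$

It supports two operations.

- **Open** is allowed when $\sigma<\infty$. It opens a closed cell containing a column $x$ with $F(x)=\sigma$. We call $\sigma$ the *time* of this opening and $x$ the *witness* of the cell.
- **Insert$(u)$** adds a new row to $U$. It is allowed when, for all $x\in X$, the value $f_u(x)$ is at least the time of every earlier opening.

During these operations the router may *forward* a row to a cell, which simply means that it outputs the pair.

**Lemma 5.** A router can be implemented with the following properties.

- **(R1)** After every operation, for each column $x$ in an open cell $C$, some row $u$ with $f_u(x)=F(x)$ has been forwarded to $C$.
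- **(R2)** Insert$(u)$ forwards only the row $u$. Open forwards only rows of $U$, and only to the cell that it opens. No row is forwarded twice to the same cell.
- **(R3)** Any allowed sequence with $k$ insertions performs at most $3k+2c$ forwardings and takes $O((k+c)\log b)$ time.

*Proof.* When $U\neq\emptyset$, let the *owner* of a column $x$ be the earliest inserted row that attains $F(x)$.

Owners are nonincreasing from left to right. Indeed, suppose that columns $x<x'$ had owners $u<u'$. Then (1) gives
$$0\ge f_u(x)-f_{u'}(x)\ge f_u(x')-f_{u'}(x')\ge0.$$
The two rows would tie at both columns, contradicting the tie-breaking rule.

A *segment* is a maximal interval of columns that have the same owner and lie either in one open cell or in the union of the closed cells. We call the segment open or closed accordingly. We store the segments in a balanced search tree. We also keep the closed segments in a binary heap, keyed by the minimum of $F$ on the segment, which Lemma 4 provides. The least key is $\sigma$. Creating, trimming or deleting a segment takes $O(\log b)$ time.

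*Open.* The heap gives a witness, and binary search gives its cell $C$. Split the segments that cross the two ends of $C$, creating at most two new segments. Every segment inside $C$ now becomes open. Remove each of them from the heap and forward its owner to $C$. These owners are distinct, because each row owns an interval.

*Insert$(u)$.* The first row inserted owns all of $X$, and no cell is open yet. A later row becomes the owner of
$$W=\{x\in X:f_u(x)<F(x)\},$$
where $F$ is taken before the insertion.

The columns whose owner is greater than $u$ form a prefix $X^-$ of $X$. Let $X^+$ be the remaining suffix. On $X^-$ we have
$$f_u-F=\max_{w\in U,\ w>u}(f_u-f_w),$$
which is nonincreasing by (1). Symmetrically, $f_u-F$ is nondecreasing on $X^+$. Thus $W$ is a possibly empty interval, made of a suffix of $X^-$ and a prefix of $X^+$.

Locate the border between $X^-$ and $X^+$ in the search tree. Scan the segments outward from it in both directions, deleting those contained in $W$. Containment is tested at the far endpoint of the segment. In each direction, trim the first segment not contained in $W$, using binary search.

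The key observation is that **$W$ contains no witness**. If $x$ is the witness of an opening at time $t$, then $f_u(x)\ge t\ge F(x)$. Therefore $W$ contains no entire open cell, and it can meet only those open cells that contain one of its two endpoints. It follows that $W$ consists of at most three segments, at most two of them open. Create these segments, and forward $u$ to the cells of the open ones.

*Analysis.* Properties (R1) and (R2) follow from the construction. At most $3k+2c$ segments are ever created. Each causes at most one forwarding, and each is deleted at most once. Apart from work charged to these events, an operation takes $O(\log b)$ time. There are at most $k+c$ operations, which proves (R3). ∎

## 4. Dijkstra's algorithm in logarithmic time per vertex

Both of our algorithms use the following interface. A *queue* for a digraph with nonnegative lengths $\ell$ is a deterministic data structure that exposes an *alarm* $\tau$, initially $\infty$. Each of its operations has a finite *time*.

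- **Activate$(v,t)$** has time $t$. It marks the vertex $v$ active and sets $a(v)=t$. It is allowed if $v$ is not yet active, $t\le\tau$, and $t$ is at least the time of the preceding operation.
- **Fire** is allowed if $\tau<\infty$, and has time $\tau$. It may *report* one arc $uv$ such that $u$ is active and $a(u)+\ell(uv)$ equals this time.

We call a sequence of allowed operations *legal*. A queue must satisfy two conditions.

- **(Q1)** After an operation of time $t$, we have $\tau\ge t$.
- **(Q2)** After every operation, if $u$ is active and an arc $uv$ satisfies $a(u)+\ell(uv)<\tau$, then some arc into $v$ has been reported at a time at most $a(u)+\ell(uv)$.

In particular, the times in a legal sequence are nondecreasing.

**Proposition 6.** A union of staircases of total size $B$ has a queue for which every legal sequence has $O(B)$ operations, reports at most one arc into each vertex, and takes $O(B\log B)$ time, including initialization.

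*Proof.* We build two layers of routers for each staircase.

**Construction.** Consider a staircase of size $b$, and let $\Delta=\lceil\log_2b\rceil$. Cut its positions into $q=\lceil b/\Delta\rceil$ consecutive *blocks* of at most $\Delta$ positions. Build a balanced binary tree whose leaves are the blocks in order. Its depth is at most $\Delta$. Let $X_\nu$ be the set of columns in the blocks below node $\nu$.

1. Each block $I$ has a *first-layer* router $\mathcal A_I$ on all columns after $I$. Its cells are the sets $X_\nu$, where $\nu$ ranges over the right siblings of the nodes on the path from $I$ to the root.
2. Each non-root node $\nu$ has a *second-layer* router $\mathcal B_\nu$ on $X_\nu$. Its cells are the column sets of the blocks below $\nu$.

Empty cells and routers without columns are omitted. Each layer has at most $q\Delta\le2b$ cells in total.

The layers are connected as follows. When $\mathcal A_I$ forwards a row $u$ to the cell $X_\nu$, we insert $u$ into $\mathcal B_\nu$ with the same offset. This row precedes $X_\nu$, and by (R2) it is inserted there at most once. When $\mathcal B_\nu$ forwards $u$ to a cell, we *emit* the pair $(u,x)$ for each of the at most $\Delta$ columns $x$ of that cell.

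All staircases share one Fibonacci heap [FT] of the vertices, with keys initially $\infty$. When $(u,x)$ is emitted, we check whether the vertex of $x$ is still in the heap with a key greater than $f_u(x)$. If so, we decrease its key to $f_u(x)$ and remember the arc. The alarms of all routers are kept in one binary heap. The alarm $\tau$ of the queue is the least key in these two heaps.

**Operations.** Activate$(v,t)$ handles each row $u$ attached to $v$. It sets $a(u)=t$, emits $(u,x)$ for all columns $x>u$ in the block $I$ of $u$, and inserts $u$ into $\mathcal A_I$.

Fire takes an item attaining $\tau$. If the item is a router, it calls Open on that router. If the item is a vertex, it removes the vertex from the Fibonacci heap and reports its remembered arc.

In both operations, all resulting forwardings are processed immediately.

**The insertions are allowed, and (Q1) holds.** We argue by induction on the operations. Consider an operation of time $t$. All earlier openings had time at most $t$, and all current alarms and keys are at least $t$.

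If the operation activates a row $u$, then $f_u\ge t$ everywhere, because $M\ge0$. If it opens a cell $C$, then every row $u$ forwarded by that opening satisfies $f_u\ge F\ge t$ on $C$. Any further handling of that row in this operation concerns only columns of $C$. In both cases we obtain:

$(*)$ Every row inserted into a router during this operation has $f_u\ge t$ on all columns of that router, and every emitted pair has $f_u(x)\ge t$.

Hence all insertions are allowed, and no alarm or key falls below $t$.

**(Q2) holds.** Let $u$ be an active row and $x>u$ a column with $f_u(x)<\tau$. We first show that some pair $(w,x)$ with $f_w(x)\le f_u(x)$ has been emitted.

This is clear if $x$ lies in the block $I$ of $u$. Otherwise, let $X_\nu$ be the cell of $\mathcal A_I$ containing $x$. This cell is open, since the alarm of $\mathcal A_I$ exceeds $f_u(x)$. By (R1), a row $u'$ with $f_{u'}(x)\le f_u(x)$ has been inserted into $\mathcal B_\nu$. The alarm of $\mathcal B_\nu$ exceeds $f_{u'}(x)$, so its cell containing $x$ is open as well. A second application of (R1) gives the required pair $(w,x)$.

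By $(*)$, this pair was emitted at a time at most $f_w(x)$. If an arc into the vertex of $x$ had already been reported then, (Q2) holds. Otherwise, the key of that vertex was at most $f_w(x)<\tau$ after the emission. The vertex must therefore have been removed since, at a time at most $f_w(x)$.

**Cost.** In a staircase of size $b$, the first layer receives at most $b$ insertions. By (R3), it performs at most $3b+2\cdot2b=7b$ forwardings. The second layer therefore receives at most $7b$ insertions and performs at most $3\cdot7b+2\cdot2b=25b$ forwardings. At most $26b\Delta$ pairs are emitted, counting those inside blocks. By Lemmas 4 and 5, initialization and all router operations take $O(b\log b)$ time.

Each emitted pair costs $O(1)$ amortized time. Each of the $O(B)$ router operations and vertex removals costs $O(\log B)$ amortized time in the shared heaps. Finally, every Fire opens a cell or removes a vertex, so there are $O(B)$ operations. ∎

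**Proof of Theorem 2.** Build one queue for all the staircases given by Fact 3. Keep labels $d$, initially $0$ at the source and $\infty$ elsewhere, and keep the unsettled vertices in a separate Fibonacci heap. Let $\mu$ be their least label. While $\min(\mu,\tau)<\infty$, do the following.

- If $\mu\le\tau$, settle a vertex $v$ with label $\mu$, relax its outgoing arcs among the $m$ further arcs, and call Activate$(v,\mu)$.
- Otherwise, call Fire and relax the reported arc, if there is one.

Every relaxation offers a value at least the current time. Together with (Q1), this shows that times are nondecreasing. Hence the sequence is legal, settled labels never change, and vertices are settled in sorted order.

Every finite label is the length of a walk from the source. At termination, every vertex $u$ with a finite label is active with $a(u)=d(u)$, and $\tau=\infty$. By (Q2) and the explicit relaxations, every arc satisfies $d(v)\le d(u)+\ell(uv)$. So the labels are the distances. The running time is $O(m+N\log N)$ by Proposition 6. ∎

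## 5. Removing the dependence on the size of the whole graph

**Theorem 7.** Let $K$ be a union of *pieces*, each of which is a union of staircases of total size at most $b$, where $b\ge2$. Let $N$ be the total size of all the staircases. Suppose that the bipartite incidence graph between vertices and pieces is planar. Then the distances from a source $s$ in $K$ can be computed in $O(N\log b)$ time.

**Proof of Theorem 1 from Theorem 7.** Take one piece for each distance clique of the DDG. By Fact 3, $b=O(\sqrt r)$ and $N=O(n/\sqrt r)$. It remains to check planarity.

Subdivide every edge of the undirected graph underlying $G$ by a midpoint. Join the midpoints of edges that are consecutive around a vertex. The result is planar. Since degrees are at most three, any two edges that share a vertex are consecutive around it. Thus the midpoints of each connected component of a region induce a connected subgraph. These subgraphs are disjoint, and contracting them gives a planar graph that contains the incidence graph. ∎

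The rest of this section proves Theorem 7. Put $L=\lceil\log_2b\rceil$, and let $\delta(v)$ denote the distance from $s$ to $v$.

### 5.1 A hierarchy of pieces

First we arrange that every vertex lies in at most three pieces. Embed the incidence graph in linear time [HT]. If a vertex lies in more than three pieces, give each of those pieces its own copy of it. Join the copies, in their cyclic order, by a directed cycle of zero-length arcs, and make each such arc a new piece of size two. This preserves distances and planarity of the incidence graph, and increases $N$ by a constant factor.

We organize the pieces as the leaves, all at height zero, of a rooted tree whose nodes we call *clusters*. For a cluster $R$, let $V_R$ be the set of vertices in the pieces below $R$. Let $\partial R$ be the set of vertices of $V_R$ that also lie in a piece not below $R$.

**Lemma 8.** In $O(N)$ time one can build such a tree in which every cluster of height $j$ has $O(b^2 16^j)$ children and, for every height $j$,
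$$\sum_{R\text{ of height }j}(1+|\partial R|)=O(N/4^j).\tag{2}$$

*Proof.* Let $\Gamma$ be the graph on the $p\le N$ pieces in which two pieces are adjacent if they share a vertex. It is planar, because it arises from the incidence graph by replacing pairwise nonadjacent nodes of degree at most three by cliques on their neighbours. The case of bounded $p$ is trivial, so we may add edges to make $\Gamma$ a triangulation.

We use the following theorem of Klein, Mozes and Sommer [KMS]. Given a $p$-node planar triangulation and an exponentially increasing sequence $\rho_1,\rho_2,\dots$ of values between a suitable constant and $p$, one can compute nested divisions in $O(p)$ time. The $j$-th division covers the edges by $O(p/\rho_j)$ regions. Each has at most $\rho_j$ nodes, of which $O(\sqrt{\rho_j})$ are shared with other regions of that division.

Take $\rho_j=c_0b^216^j$ for a sufficiently large constant $c_0$. Let $H$ be the least $j\ge1$ with $\rho_j\ge p$. Use the regions of the $j$-th division as the clusters of height $j$, for $1\le j<H$, and use $\Gamma$ as the root at height $H$. Attach each piece to one region of height one that contains it, and delete clusters with no piece below them. A cluster of height $j$ has at most $\rho_j$ pieces below it, which bounds its number of children.

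Let $R$ have height $j$ with $1\le j<H$, and let $v\in\partial R$. Then $v$ lies in two pieces that are adjacent in $\Gamma$ and assigned to different regions of the $j$-th division. Some region contains the edge between them, so at least one of the two pieces is a shared node of that division.

There are $O(p/\sqrt{\rho_j})$ shared nodes. Each contains at most $b$ vertices, and each vertex lies in at most three clusters of height $j$. The sum in (2) is therefore $O(bp/\sqrt{\rho_j})=O(N/4^j)$.

For $j=0$, the bound is immediate. For $j=H$, the boundary is empty and $4^H=O(N)$. ∎

Let $h(v)$ be the height of the lowest common ancestor of the pieces containing $v$. If $h(v)=j\ge1$, then $v$ lies in the boundary of a cluster of height $j-1$. Hence (2) gives
$$\sum_v(h(v)+1)^2=O(N).\tag{3}$$

### 5.2 Running the pieces with rollback

We keep global labels $d(v)$, initially $0$ at $s$ and $\infty$ elsewhere. Labels only decrease and are never rolled back.

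Each piece $P$ has its own queue from Proposition 6. Its *history* is the sequence of queue operations that it has started and that have not been undone. The last of these may still be in progress. A vertex of $P$ is *pending* if its activation is not in the history. A binary heap maintains the least label $\mu_P$ of a pending vertex.

The *key* $\kappa(P)$ is the time of the operation in progress, if there is one. Otherwise it is $\min(\mu_P,\tau_P)$, where $\tau_P$ is the alarm of the queue. In the latter case, if the key is finite, the next operation of $P$ is chosen as follows. If $\mu_P\le\tau_P$, it activates a pending vertex of label $\mu_P$ at time $\mu_P$. Otherwise it is Fire.

**Steps.** We cut an operation that takes $T\ge1$ machine instructions into $\lceil T/L\rceil$ *steps*. A piece can be suspended between steps. Each step logs the queue memory and program state that it overwrites. It can thus be executed, and later undone, in $O(L)$ time.

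An operation that reports an arc into $v$ is extended by $(h(v)+1)^2$ empty steps. At the end of its last step, the operation *publishes* its time $t$ at $v$.

**Publication.** If $t\ge d(v)$, nothing happens. Otherwise we set $d(v)=t$. Then, in every piece containing $v$, we undo in reverse order all operations of time greater than $t$, whether complete or in progress. We update the heaps of pending vertices accordingly.

Undoing restores the exact state of a queue. So the bounds of Proposition 6 apply to any legal history, even though they are amortized.

**Lemma 9.** Every history is legal, and $d\ge\delta$ at all times. Moreover:

- **(K1)** Decreasing $d(v)$ to $t$ replaces $\kappa(P)$ by $\min(\kappa(P),t)$ for every piece $P$ containing $v$. Keys decrease in no other way.
- **(K2)** Between steps, if $uv$ is an arc of $P$ and $d(u)+\ell(uv)<\kappa(P)$, then $d(v)\le d(u)+\ell(uv)$.

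*Proof.* We maintain the following invariant in each piece: the history is legal, every non-pending vertex satisfies $a(v)=d(v)$, and the label of every pending vertex is at least the time of every operation in the history.

By (Q1) and the choice of the next operation, starting an operation preserves the invariant, and completing one does not decrease the key.

Now suppose that $d(v)$ decreases to $t$, and let $P$ contain $v$. If $v$ was not pending in $P$, its activation had time greater than $t$ and is undone. All surviving operations have time at most $t$, and all vertices that become pending have labels at least $t$. So the invariant is preserved.

If nothing is undone in $P$, (K1) is immediate from the definition of the key. Otherwise the old key was greater than $t$. The restored alarm is at least the time of the earliest undone operation, so it exceeds $t$. By the invariant, all pending vertices other than $v$ have labels greater than $t$. The new key is therefore $t$, which proves (K1).

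A published value equals $a(u)+\ell(uv)=d(u)+\ell(uv)$ for the reported arc $uv$. Thus publication is an ordinary relaxation, and $d\ge\delta$.

For (K2), note that $d(u)<\kappa(P)$. So $u$ was activated at time $d(u)$ by a completed operation. The alarm after the last completed operation is at least $\kappa(P)$. By (Q2), a completed operation reported an arc into $v$ at a time at most $d(u)+\ell(uv)$, and this time was published. ∎

By Proposition 6, the history of a piece $P$ of size $b_P$ contains $O(b_P)$ steps, apart from the empty ones. It reports at most one arc into each vertex. Together with (3), this shows:

$$\text{At any moment, all histories together contain }O(N)\text{ steps.}\tag{4}$$

### 5.3 The schedule

Let $\kappa(R)$ be the least key of a piece below the cluster $R$. The algorithm is as follows.

> **Run$(R)$.** If $R$ is a piece, perform one step of it; the step is *idle* if $\kappa(R)=\infty$. Otherwise, do the following twice: choose a child $R'$ of minimum current key and call Run$(R')$.
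>
> **Main loop.** While the key of the root is finite, call Run on the root.

A call at height $j$ performs exactly $2^j$ steps, counting idle ones.

Each cluster keeps its children in a binary heap ordered by key. By Lemma 8, a heap operation at height $j$ takes $O(L+j)$ time.

When a call Run$(R)$ returns, we refresh the entry of $R$ in its parent's heap. When a piece $P$ decreases $d(v)$, we consider each other piece $P'$ containing $v$. We refresh, bottom-up, the entries of $P'$ and of those ancestors of $P'$ that are not ancestors of $P$. This takes $O(L(h(v)+1)^2)$ time.

As a result, an entry can be out of date only while a call on its cluster is in progress. Every choice of a child therefore uses correct keys.

### 5.4 Correctness and running time

All definitions in this subsection refer to moments between steps. Call a vertex $v$ *wrong* if $d(v)>\delta(v)$. A vertex that stops being wrong never becomes wrong again. Put
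$$\omega(R)=\min\{\delta(v):v\in\partial R\text{ is wrong}\}.$$
Call a cluster $R$ *safe* if $\kappa(R)<\infty$ and $\kappa(R)\le\omega(R)$.

**Lemma 10.** Every wrong vertex $v\in V_R$ satisfies $\delta(v)\ge\min(\kappa(R),\omega(R))$.

*Proof.* Suppose that $v\in V_R$ and $\delta(v)<\min(\kappa(R),\omega(R))$. Take a shortest path from $s$ to $v$, and consider its longest suffix that uses only arcs of pieces below $R$. The first vertex of this suffix is $s$ or lies in $\partial R$. Its distance is less than $\omega(R)$, so it is not wrong. Applying (K2) to the arcs of the suffix in order shows that none of its vertices is wrong. ∎

The root has an empty boundary, so it is safe whenever its key is finite. When its key is infinite, Lemma 10 shows that no vertex is wrong. **The algorithm is therefore correct if it terminates.**

Lemma 10 also shows that, in a safe cluster $R$, every wrong vertex has distance at least $\kappa(R)$. This has two consequences.

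- **(S1)** A child of minimum key of a safe cluster is safe.
- **(S2)** A step started by a safe piece $P$ is not idle and is never undone.

To see (S2), note that the step belongs to an operation of time $\kappa(P)$. Undoing it requires a later decrease of some label in $V_P$ to a value below that time. That vertex would now be wrong and have distance less than $\kappa(P)$, which is impossible.

The next lemma plays the role of the charging invariant of [HKRS].

**Lemma 11.** A cluster $R$ changes from safe to unsafe at most $|\partial R|+1$ times.

*Proof.* It suffices to show that, in every step that changes $R$ from unsafe to safe, some vertex of $\partial R$ stops being wrong.

Suppose that none does. Then $\omega(R)$ is unchanged, so $\kappa(R)$ must have strictly decreased to a finite value $t\le\omega(R)$. By (K1), the step decreased the label of some $v\in V_R$ to $t$.

The publishing piece had key $t$ before the step, when $\kappa(R)$ was greater than $t$. So that piece is not below $R$, and hence $v\in\partial R$. The vertex $v$ was wrong before the step, which gives
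$$t\ge\delta(v)\ge\omega(R)\ge t.$$
Thus $d(v)=\delta(v)$ after the step, a contradiction. ∎

**The number of steps.** Say that a call Run$(R)$ is *spoiled* if one of its steps changes $R$ from safe to unsafe. By Lemma 11 and (2), the number of steps contained in spoiled calls is at most
$$\sum_j2^j\sum_{R\text{ of height }j}(|\partial R|+1)=\sum_jO(N/2^j)=O(N).$$

Consider a step contained in no spoiled call. The root is safe at the start of the enclosing root call, and it stays safe throughout that call. By (S1), the chosen child is safe when its own call starts, and it too stays safe throughout that call. Continuing downward, we find that the step is started by a safe piece. By (S2), it remains in a history forever. By (4), there are only $O(N)$ such steps.

These bounds hold after any number of iterations of the main loop. Hence the algorithm terminates after $S=O(N)$ steps.

**The running time.** There are four contributions.

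- Initializing the queues, the hierarchy and the heaps takes $O(NL)$ time.
- Each executed step is undone at most once, so executing and undoing steps takes $O(SL)$ time.
- Apart from undoing, a publication at $v$ takes $O(L(h(v)+1)^2)$ time. We charge this to the empty steps that precede it. Operations are undone only as a whole, so no executed step is charged twice. The total is $O(SL)$.
- There are $S/2^j$ calls at height $j$, each with $O(L+j)$ overhead. The total is again $O(SL)$.

The running time is therefore $O(N\log b)$. This proves Theorem 7, and with it Theorem 1. ∎

## 6. Concluding remarks

Theorem 2 can replace the algorithm of Fakcharoenphol and Rao wherever that algorithm is used to compute single-source distances, including under changing price functions. For example, the multiple-source multiple-sink maximum flow algorithm of [BKMNW] makes $O(\sqrt n)$ such calls, each of size $O(\sqrt n)$, in a recursive subproblem of size $n$. Over the whole recursion these calls now cost $O(n\log^2n)$, compared with $O(n\log^3n)$ originally and $O(n\log^3n/(\log\log n)^2)$ using [GK].

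The sorting lower bound does not apply to Theorem 1, which outputs only distances. We leave open whether $o(\log r)$ time per boundary vertex is possible.
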